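\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\res}{res}
\newcommand{\CO}{\mathcal O}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}

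\begin{document}

\title[Euler-Chow Series of Rational Varieties and Surfaces]{Rationality of Euler-Chow Series on Rational Varieties and on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, Elizondo and Yang conjectured that the Euler-Chow series $E^1(X)$ of a smooth rationally connected variety is rational only when $\Cox(X)$ is finitely generated. We show that counterexamples of dimension $n$ and Picard number $\rho$ exist exactly when $n=2$ and $\rho\ge 10$, or $n\ge 3$ and $\rho\ge 2$. We also show that $E^1(X)$ is either rational or not D-finite, and that rationality forces the effective and moving cones to be rational polyhedral. Finally, we give a necessary and sufficient condition for rationality on surfaces with $\rho\ge 3$. A conjecture of Chen and Elizondo predicts that a rational polyhedral effective cone is enough on a surface. We prove this for rational surfaces with pseudo-effective anticanonical class and disprove it for rational surfaces in general.
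\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

The Riemann-Roch problem of Zariski asks for the dimensions of the complete linear systems on a variety. Let $X$ be a smooth projective variety whose Picard group is free of finite rank $\rho$. Then all of these dimensions are recorded by the \emph{Euler-Chow series}
\begin{equation}
E^1(X)=\sum_{D\in\Pic(X)}h^0(D)\,t^D .
\end{equation}
This is the Hilbert series of the Cox ring $\Cox(X)=\bigoplus_D H^0(D)$, so it is rational when that ring is finitely generated. Chen, Elizondo and Yang showed that the converse fails for the blow-up of a very general quartic surface at a very general point \cite[Theorem 1.3]{CEY}. That surface is not uniruled, and they proposed that the converse survives at the other end of the classification.

\begin{conj}[{\cite[Conjecture 2.5]{CEY}}]\label{CONJRC}
A smooth rationally connected projective variety has rational $E^1(X)$ precisely when its Cox ring is finitely generated.
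\end{conj}

Our first result disproves this and determines exactly where it fails.

\begin{thm}\label{THMA}
There is a smooth rationally connected projective variety $X$ of dimension $n$ and Picard number $\rho$, with $E^1(X)$ rational and $\Cox(X)$ not finitely generated, if and only if
\[
n=2\ \text{ and }\ \rho\ge 10,\qquad\text{or}\qquad n\ge 3\ \text{ and }\ \rho\ge 2 .
\]
In each of these cases $X$ can be chosen to be rational.
\end{thm}

The causes of infinite generation here are well known. For $n\ge3$ it comes from nine points on a plane cubic, by a mechanism going back to Zariski and Rees \cite{R}. We transfer it to a projective bundle, much as \cite{GHPS} did for Nagata's rings. For $n=2$ we start from the space of initial conditions of the first Painlev\'e equation (cf.\ \cite{Sa}). Nef divisors that fail to be semi-ample on such surfaces are studied in \cite{GM} and \cite{LT}. What has to be proved is the rationality of the series. For $n\ge 3$ we find it in closed form.

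Next we turn to irrationality. Kimura, Kuroda and Takahashi proved that the pseudo-effective cone $\NE^1(X)$ is rational polyhedral if $E^1(X)$ is rational \cite{KKT}. By \cite[Corollary 4.2]{CEY}, the series is transcendental if $\NE^1(X)$ has infinitely many extremal rays spanned by effective divisors. The following statement contains both results. Recall that a series is \emph{D-finite} if its partial derivatives of all orders span a finite-dimensional space over the field of rational functions. Algebraic series are D-finite.

\begin{thm}\label{THMB}
The series $E^1(X)$ is either rational or not D-finite. If it is rational, then it can be written with a product of factors $1-t^D$ as denominator, and both $\NE^1(X)$ and the moving cone $\Mov(X)$ are rational polyhedral.
\end{thm}

In particular, the transcendental series of \cite[Theorems 1.4 and 1.5]{CEY} are not even D-finite. The dichotomy and the shape of the denominator are a direct application of a theorem of Bell, Chen, Nguyen and Zannier \cite{BCNZ}. The statement on $\Mov(X)$ appears to be new.

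The last purpose of this paper is to decide which surfaces have a rational series. Chen and Elizondo proposed the following answer.

\begin{conj}[{\cite[Conjecture 1.5]{CE}}]\label{CONJS}
On a surface, $E^1(X)$ is rational precisely when $\NE^1(X)$ is rational polyhedral.
\end{conj}

This fails as well, even for a rational surface whose effective classes are as simple as possible.

\begin{thm}\label{THMC}
There is a smooth projective rational surface $X$ whose monoid of effective divisor classes is freely generated by a basis of $\Pic(X)$, and for which $E^1(X)$ is not D-finite.
\end{thm}

The missing condition is a Diophantine one. Let $X$ be a surface with rational polyhedral $\NE^1(X)$. Call a face $\sigma$ of its nef cone \emph{big} if it contains a big class. For such a face, let $Z_\sigma$ be the union of the curves orthogonal to $\sigma$, and put
\[
\ell_\sigma(D)=\sup_Z\,h^1(\CO_Z(D)),
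\]
where $Z$ runs over the effective divisors supported in $Z_\sigma$. We say that $\sigma$ has the \emph{Mordell-Lang property} if, for every $B\in\Pic(X)$ and $k\in\BN$, there is an integral class $G_0\in\sigma$ such that
\[
\{G\in (G_0+\sigma)\cap\Pic(X):\ \ell_\sigma(B+G)\ge k\}
\]
is the intersection of $G_0+\sigma$ with a finite union of cosets of subgroups of $\Pic(X)$.

\begin{thm}\label{THMD}
Let $X$ be a smooth projective surface with $\Pic(X)\cong\BZ^\rho$. If $\rho=2$, assume that $\NE^1(X)$ is spanned by effective classes. Then $E^1(X)$ is rational if and only if $\NE^1(X)$ is rational polyhedral and every big face of the nef cone has the Mordell-Lang property.
\end{thm}

This criterion applies to every rational surface. Its second condition is often automatic.

\begin{cor}\label{CORE}
The following hold.
\begin{enumerate}
\item Conjecture \ref{CONJS} is true for rational surfaces with $-K_X$ pseudo-effective.
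\item If $X$ is a surface with $\Pic(X)\cong\BZ^2$ and $\NE^1(X)$ is spanned by effective classes, then $E^1(X)$ is rational.
\item $E^1(X)$ is rational for the blow-up of any smooth quartic surface of Picard number one at any point.
\end{enumerate}
\end{cor}

Part (3) removes the generality hypothesis from the rationality statement of \cite[Theorem 1.3]{CEY} and answers \cite[Question 3.6]{CEY}. When $-K_X$ is effective, the cohomology of nef divisors, which underlies (1), was computed by Harbourne \cite{Ha}. The reduction of a big divisor to a line bundle on a non-reduced curve is due to Cutkosky and Srinivas \cite{CS}. It is also behind \cite[Theorem 1.7]{CE}, a rationality statement for big divisors that is conditional on a conjecture about curves (see Remark \ref{REMCE}). Our proof of Theorem \ref{THMD} also has to handle nef divisors that are not big.

\subsection{Outline of the paper}

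In \S\ref{SECPREL} we collect facts on series with integer coefficients and on Picard groups of curves. In \S\ref{SECBUNDLE} we construct the varieties of dimension at least three in Theorem \ref{THMA}. Theorems \ref{THMB} and \ref{THMC} are proved in \S\ref{SECTRANS}. In \S\ref{SECSURF} we prove Theorem \ref{THMD} and Corollary \ref{CORE}, and then complete the proof of Theorem \ref{THMA}.

\subsection*{Conventions}

The ground field is $\BC$, and $0\in\BN$. We write $\NE^1(X)$ and $\Mov(X)$ for the closed convex cones spanned by the effective classes and by the effective classes without fixed components, respectively. Results of \cite{CE} and \cite{CEY} are numbered as in the arXiv versions.

\section{Preliminaries}\label{SECPREL}

\subsection{Rationality of Euler-Chow series}

Since $\NE^1(X)$ contains no line, $\Pic(X)$ has a basis in which all effective classes have non-negative coordinates. We fix one and regard $E^1(X)$ as an element of $\BZ[[t_1,\dots,t_\rho]]$. Its coefficients grow at most polynomially. The effective classes generate $\Pic(X)$, so the notions of rational and algebraic series in \cite[Definition 2.1]{CEY} agree with the usual ones over $\BQ(t_1,\dots,t_\rho)$.

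A \emph{linear set} in $\BZ^m$ is a set
\[
P=a+\BN b_1+\dots+\BN b_k
\]
with linearly independent \emph{periods} $b_i$. We write $\cone(P)$ for the real cone spanned by the periods. A \emph{semilinear set} is a finite union of linear sets. The semilinear sets are exactly the sets defined by first-order formulas built from linear inequalities with integer coefficients. Each of them is a finite disjoint union of linear sets (see \cite{GS} and \cite[\S2]{W}).

We call a function on a semilinear set \emph{piecewise polynomial} if its domain is a finite disjoint union of linear sets, on each of which it agrees with a polynomial. This is equivalent to being a piecewise quasi-polynomial in the sense of \cite{W}. We will use three simple properties.
\begin{itemize}
\item Sums of piecewise polynomial functions are piecewise polynomial, and the property can be checked on a finite semilinear cover.
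\item The property is preserved by composition with a map whose graph is semilinear. Indeed, such a map is affine on the projection of each linear set in its graph.
\item A bounded piecewise polynomial function has semilinear level sets, because a bounded polynomial on a linear set is constant.
\end{itemize}

The following is a special case of the main result of \cite{BCNZ}.

\begin{thmm}[Bell-Chen-Nguyen-Zannier]
Let $f\in\BZ[[t_1,\dots,t_m]]$ be D-finite, with coefficients of at most polynomial growth. Then $f$ is rational, and up to scalars every irreducible factor of its denominator is $1-\zeta t^q$, with $\zeta$ a root of unity and $q\in\BN^m\setminus\{0\}$.
\end{thmm}

\begin{prop}\label{PROPEQ}
Let $\varphi\colon\BN^m\to\BZ$ have at most polynomial growth, and let $f=\sum\varphi(q)t^q$. The following are equivalent:
\begin{enumerate}
\item $f$ is D-finite;
\item $f$ is rational;
\item $f$ is a polynomial divided by a product of factors $1-t^q$;
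\item $\varphi$ is piecewise polynomial.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly $(3)\Rightarrow(2)\Rightarrow(1)$. The theorem above gives $(1)\Rightarrow(3)$, since $1-\zeta t^q$ divides $1-t^{Nq}$ when $\zeta^N=1$. The equivalence of (3) and (4) is \cite[Theorem 1.10]{W}.
\end{proof}

\subsection{Line bundles on curves}\label{SSECCURVES}

Let $Z\neq0$ be an effective divisor on a smooth projective surface. The line bundles on $Z$ of degree zero on every component form a connected commutative algebraic group $\Pic^0(Z)$ of dimension $h^1(\CO_Z)$. If $Z'\le Z$ has the same support, then the kernel of $\Pic^0(Z)\to\Pic^0(Z')$ is unipotent, hence a vector group. For these facts see \cite[\S9.2]{BLR}. For a fixed line bundle $B$ on $Z$, the functions $L\mapsto h^i(B\otimes L)$ on $\Pic^0(Z)$ are upper semicontinuous, and hence bounded.

We need the following form of the Skolem-Mahler-Lech theorem \cite[Theorem 7]{CS}.

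\begin{thmm}[Cutkosky-Srinivas]
Let $g$ generate a Zariski dense subgroup of a connected commutative complex algebraic group $H$. Then a proper closed subset of $H$ contains $ng$ for only finitely many $n\in\BZ$.
\end{thmm}

Let $g$ be any element and $\Theta$ any closed subset of a commutative complex algebraic group. Applying the theorem to a suitable multiple of $g$ and to translates of $\Theta$, we see that $\{n: ng\in\Theta\}$ is a finite union of cosets of subgroups of $\BZ$.

\section{Blow-ups of Projective Bundles}\label{SECBUNDLE}

In this section we prove the existence statement of Theorem \ref{THMA} for $n\ge3$ and $\rho\ge2$.

\subsection{Nine points on a cubic}

Let $\Gamma\subset\PP^2$ be a smooth cubic. Let $\Lambda\subset\Gamma$ be a set of nine points such that $\CO_\Gamma(3)(-\Lambda)$ is not torsion. Let $I$ be the ideal sheaf of $\Lambda$ and $Y$ the blow-up of $\PP^2$ at $\Lambda$. Put
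\[
R=\bigoplus_{d\in\BZ,\ m\ge0}H^0(I^m(d)).
\]

\begin{lem}\label{LEMNINE}
Write $d=3m+a$ with $m\ge0$. If $a<0$, then $H^0(I^m(d))=0$. If $a\ge0$, then
\[
H^1(I^m(d))=0\qquad\text{and}\qquad h^0(I^m(d))=\binom{a+2}{2}+3am .
\]
The ring $R$ is not finitely generated.
\end{lem}

\begin{proof}
Let $H$ be the class of a line and $\widehat\Gamma\subset Y$ the proper transform of $\Gamma$. The groups in question are those of the divisor $aH+m\widehat\Gamma$ on $Y$. This divisor has degree $3a$ on the nef curve $\widehat\Gamma$, so it is not effective if $a<0$. If $a\ge0$ and $m\ge1$, its restriction to $\widehat\Gamma$ has positive degree or is a non-trivial bundle of degree zero. In both cases the restriction has $h^1=0$ and $h^0=3a$. The formulas follow by induction on $m$.

Now grade $R$ by $a\in\BN$. Then $R_0=\BC[\gamma]$, where $\gamma$ is the equation of $\Gamma$. If $R$ were finitely generated, $R_1$ would be a finite $\BC[\gamma]$-module. The numbers $h^0(I^m(3m+1))=3m+3$ would then be bounded, which is absurd.
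\end{proof}

\subsection{The construction}

Since $H^2(\CO_{\PP^2})=0$, the map
\[
\Ext^1(I,\CO)\to H^0(\mathcal Ext^1(I,\CO))\cong\BC^9
\]
is onto. By Serre's construction, a class that is non-zero at all nine points defines a locally free extension of $I$ by $\CO$. Adding a trivial summand, we obtain a vector bundle $V$ of rank $n-1$ with an exact sequence
\begin{equation}\label{EQV}
0\to\CO^{\oplus(n-2)}\to V\to I\to0 .
\end{equation}
Let $W=\Proj\Sym V$, with tautological class $\xi$. It is a smooth rational variety of dimension $n$ with $\Pic(W)=\BZ H\oplus\BZ\xi$. Moreover $H^0(W,dH+m\xi)$ is $H^0(\Sym^mV(d))$ for $m\ge0$ and is zero for $m<0$.

Let $s_1,\dots,s_{n-2}$ be the sections of $V$ given by \eqref{EQV}, and let $J\subset\Sym V$ be the ideal they generate. As $\Lambda$ is a local complete intersection, we have
\[
\Sym V/J=\Sym I=\bigoplus_m I^m .
\]
So the zero scheme of the $s_i$ in $W$ is $Y$. By dimension, the $s_i$ locally form a regular sequence in $\Sym V$. Hence the powers of $J$ filter $\Sym^mV$, with graded pieces
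\begin{equation}\label{EQGR}
\bigoplus_{|\alpha|=j}s^\alpha\, I^{m-j},\qquad 0\le j\le m .
\end{equation}

\begin{lem}\label{LEMLIFT}
The restriction map $\Cox(W)\to R$ is surjective.
\end{lem}

\begin{proof}
We must lift $H^0(I^m(d))$, and by Lemma \ref{LEMNINE} we may assume $d\ge3m$. By \eqref{EQGR}, the kernel of $\Sym^mV(d)\to I^m(d)$ is filtered by sheaves $I^{m'}(d)$ with $m'<m$. None of these has an $H^1$, since $d\ge3m'$.
\end{proof}

Put $k=\rho-2$. Choose distinct lines $\{l_i=0\}\subset\PP^2\setminus\Lambda$ for $1\le i\le k$, and let $C_i\subset Y\subset W$ be their preimages in $Y$. Let $X$ be obtained from $W$ by blowing up $C_1$, then the proper transform of $C_2$, and so on. Then $X$ is a smooth rational variety of dimension $n$ and Picard number $\rho$. Call its prime exceptional divisors $E_1,\dots,E_k$.

\begin{prop}\label{PROPBUNDLE}
The ring $\Cox(X)$ is not finitely generated. With $u=t^H$ and $v=t^{3H+\xi}$, we have
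\[
E^1(X)=\frac{1-v+3uv(1-u)}{(1-u)^3(1-v)^2\,(1-t^{\xi-\sum E_i})^{n-2}}\ \prod_{i=1}^k\frac{1-u}{(1-t^{H-E_i})(1-t^{E_i})}.
\]
\end{prop}

\begin{proof}
The ring $\Cox(W)$ is the part of $\Cox(X)$ graded by the direct summand $\BZ H\oplus\BZ\xi$, so it is the ring of invariants of a torus. If $\Cox(X)$ were finitely generated, then so would be $\Cox(W)$ and its quotient $R$. This contradicts Lemma \ref{LEMNINE}.

Let $D=dH+m\xi-\sum b_iE_i$. The space $H^0(X,D)$ consists of the sections of $dH+m\xi$ on $W$ that vanish to order at least $b_i$ at the generic point of each $C_i$. Filter this space by the powers of $J$. By \eqref{EQGR}, a section in $J^j$ has a leading form
\[
\sum_{|\alpha|=j}s^\alpha\tau_\alpha,\qquad \tau_\alpha\in H^0(I^{m-j}(d)).
\]
At the generic point of $C_i$, the elements $s_1,\dots,s_{n-2},l_i$ give a regular system of parameters of $W$. Hence every $\tau_\alpha$ is divisible by
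\[
\lambda=\prod_i l_i^{(b_i-j)_+},\qquad\text{where } c_+=\max(c,0).
\]
As the lines avoid $\Lambda$, we have $\tau_\alpha/\lambda\in H^0(I^{m-j}(d-\deg\lambda))$.

Conversely, any $\tau$ in the latter space has a lift $\widetilde\tau\in\Cox(W)$ by Lemma \ref{LEMLIFT}. Then $s^\alpha\lambda\widetilde\tau$ lies in $H^0(X,D)$ and has leading form $s^\alpha\lambda\tau$. Therefore
\[
h^0(D)=\sum_{j=0}^m\binom{j+n-3}{n-3}\,h^0\Big(I^{m-j}\big(d-\textstyle\sum_i(b_i-j)_+\big)\Big).
\]
Substituting $b_i=j+c_i$ and summing over all $D$ gives
\[
E^1(X)=\Big(\sum_{d,m}h^0(I^m(d))\,t^{dH+m\xi}\Big)\cdot\frac1{(1-t^{\xi-\sum E_i})^{n-2}}\cdot\prod_{i=1}^k\ \sum_{c\in\BZ}t^{c_+H-cE_i}.
\]
By Lemma \ref{LEMNINE}, the first factor is
\[
\frac1{(1-u)^3(1-v)}+\frac{3uv}{(1-u)^2(1-v)^2}.
\]
The sum over $c$ is $1/(1-t^{H-E_i})+t^{E_i}/(1-t^{E_i})$. The formula follows.
\end{proof}

\section{Transcendental Euler-Chow Series}\label{SECTRANS}

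\subsection{Proof of Theorem \ref{THMB}}

By Proposition \ref{PROPEQ}, only the statement on the cones needs proof. We may assume that $h^0$ is piecewise polynomial on $\Pic(X)$.

\begin{lem}\label{LEMCONE}
Let $\varphi$ be a piecewise polynomial function on $\BZ^m$ whose support $N$ is a monoid. Partition $\BZ^m$ into linear sets on which $\varphi$ is polynomial. Then the closed convex cone spanned by $N$ is the union of the cones $\cone(P)$, taken over the pieces $P$ that meet $N$. In particular it is rational polyhedral.
\end{lem}

\begin{proof}
Suppose that $P$ meets $N$. Then $\varphi|_P$ is a non-zero polynomial in the coordinates of $P$. It is therefore non-zero at arbitrarily distant points of $P$ whose directions approach any given ray of $\cone(P)$. So $\cone(P)$ lies in the closed cone of $N$.

Conversely, let $D\in N$. Some piece $P$ contains infinitely many multiples of $D$, and then $D\in\cone(P)$. As $N$ is a monoid, the rays through its points are dense in its closed convex cone. This proves the equality. A convex union of finitely many rational polyhedral cones is spanned by their generators.
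\end{proof}

Taking $\varphi=h^0$ shows that $\NE^1(X)$ is rational polyhedral. For a prime divisor $F$, consider as in \cite[\S4.1]{CEY} the monoid
\[
L_F=\{D:\ h^0(D)>h^0(D-F)\}.
\]
It consists of the effective classes that do not have $F$ as a fixed component. It is the support of the piecewise polynomial function $h^0(D)-h^0(D-F)$. So its closed cone $C_F\subset\NE^1(X)$ is rational polyhedral.

We claim that $C_F=\NE^1(X)$ for all but finitely many $F$. Fix a partition of $\Pic(X)$ into linear sets on which $h^0$ is polynomial, and suppose that $C_F\ne\NE^1(X)$. By Lemma \ref{LEMCONE}, there is a piece $P$ with $\rho$ periods, on which $h^0$ is a non-zero polynomial $p$, such that the interior of $\cone(P)$ contains a vector $w\notin C_F$. Let $e$ be the index of the lattice spanned by the periods. Let $D\in P$ be far from the origin, with direction close to $w$. Then $D-eF\in P$, and $D-jF\notin C_F$ for $0\le j<e$. Hence $p(D)=p(D-eF)$. Such $D$ are Zariski dense, so $p$ is invariant under translation by all multiples of $F$.

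For a given $P$, the prime divisors leaving $p$ invariant have linearly independent classes. Otherwise, a relation among them gives an effective combination $G$ of them with $h^0(G)\ge2$. We may take $G$ in the lattice of periods. Choose $D\in P$ with $D+G\in P$ and $p(D)\neq0$. Then
\[
p(D+G)=h^0(D+G)\ge h^0(D)+h^0(G)-1>p(D),
\]
a contradiction. So each piece accounts for at most $\rho$ divisors $F$, and the claim follows.

Thus $\bigcap_FC_F$ is rational polyhedral. It contains $\Mov(X)$, so it has non-empty interior. Let $D$ be an integral class in this interior. Then each $L_F$ contains a positive multiple of $D$. Choose $m>0$ with $mD$ effective. Then choose a multiple $m'$ of $m$ such that $m'D\in L_F$ for each of the finitely many fixed components $F$ of $|mD|$. The system $|m'D|$ has no fixed component. Hence $\Mov(X)=\bigcap_FC_F$, and Theorem \ref{THMB} is proved. \qed

\begin{rem}
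If $E^1(X)$ is rational, then $n\mapsto h^0(nD)$ is piecewise polynomial for every $D$. So $\sum_n h^0(nD)t^n$ is rational, as was expected in \cite[Remark 1.2(4)]{CE}.
\end{rem}

\subsection{A compactification of the affine plane}

The surface of Theorem \ref{THMC} is a compactification of $\A^2=\Spec\BC[x,y]$. It is defined by Puiseux series at infinity, in the manner of \cite{GM} and \cite{Mo}. For a curve $C$ at infinity, $\deg_Cf$ denotes the order of the pole of $f$ along $C$.

Blow up $\PP^1\times\PP^1$ seven times at infinity to obtain the smooth toric surface whose curves at infinity have $(\deg_Cx,\deg_Cy)$ equal to
\[
(1,0),\ (1,1),\ (1,2),\ (1,3),\ (1,4),\ (1,5),\ (2,11),\ (1,6),\ (0,1).
\]
Let $T$ and $S$ be the curves labelled $(2,11)$ and $(0,1)$. Thus $\deg_Sf$ is the degree of $f$ in $y$. Along $T$, the function $x^5/y$ is a local equation and $w=y^2/x^{11}$ is a coordinate. Let $o\in T$ be the point $w=1$. Near $o$ we use the analytic coordinates $s=w^{1/2}x^5/y$ and $\eta=w^{1/2}-1$, in which
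\[
x=s^{-2},\qquad y=s^{-11}(1+\eta).
\]
For $i=1,2,3$ consider the smooth branch $\eta=s^{11+2i}$ through $o$. Let $X$ be obtained by blowing up the first $18$ points, starting with $o$, of each of the three branches. Points shared by several branches are blown up only once. This makes $18+5+3$ blow-ups, so $X$ has Picard number $35$.

On Puiseux series in $s$ put $\deg=-\ord_s$, so that $\deg x=2$. Let
\[
c_i=s^{-11}+s^{2i},\qquad c_i'=-s^{-11}+s^{2i}.
\]
The $j$-th exceptional curve $C$ along the $i$-th branch has a chart with coordinates $s$ and $z=(\eta-s^{11+2i})/s^j$. Hence
\begin{equation}\label{EQDEG}
\deg_Cf=\deg f(s^{-2},\,c_i+zs^{r}),\qquad r=j-11\le7,
\end{equation}
where $z$ is treated as an indeterminate. For $f\in\BC[x^{\pm1},y]$, the substitution $s\mapsto-s$ shows that $c_i$ may be replaced by $c_i'$ in \eqref{EQDEG}. Let $F_i$ be the last curve along the $i$-th branch, for which $r=7$, and put $\delta_i=\deg_{F_i}$.

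\begin{lem}\label{LEMFREE}
The curves at infinity form a basis of $\Pic(X)$ and generate the monoid of effective classes.
\end{lem}

\begin{proof}
They form a basis because $\A^2$ has trivial Picard group and only constant units. The closure of a curve $\{f=0\}\subset\A^2$ is linearly equivalent to $\sum_C(\deg_Cf)\,C$. So it suffices to prove that $\deg_Cf\ge0$ for every non-zero $f\in\BC[x,y]$. This is clear for the nine toric curves.

Let $C$ be as in \eqref{EQDEG}, and factor $f=f_0(x)\prod(y-\alpha)$ over the field of Puiseux series. Adding the two expressions for $\deg_Cf$, we get
\[
2\deg_Cf=2\deg f_0+\sum_\alpha\Big(\max\big(\deg(c_i-\alpha),-r\big)+\max\big(\deg(c'_i-\alpha),-r\big)\Big).
\]
Since $\deg(c_i-c_i')=11$, one of the two maxima is at least $11$. The other is at least $-7$. Also $\deg f_0\ge0$, so $\deg_Cf\ge0$.
\end{proof}

Let
\[
q_k=(y-c_k)(y-c_k')=(y-x^{-k})^2-x^{11},\qquad k=1,2,3 .
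\]
From \eqref{EQDEG} we find
\begin{equation}\label{EQVAL}
\delta_i(x)=2,\qquad\delta_i(y)=11,\qquad\delta_i(q_k)\ge4 .
\end{equation}
For a triple $a=(a_1,a_2,a_3)$ of positive integers, put
\[
d=a_1+a_2+a_3,\qquad \theta=a_1x^{-1}+a_2x^{-2}+a_3x^{-3},
\]
\[
Q=q_1^{a_1}q_2^{a_2}q_3^{a_3}=y^{2d}-2\theta y^{2d-1}+\cdots.
\]
Define
\[
D(a)=2d\,S+\sum_{i=1}^3(\delta_i(Q)+2)F_i+\sum_C\big((11d+1)\deg_Cx+2d\deg_Cy\big)\,C,
\]
where $C$ runs over the remaining curves at infinity. Note that $D(a)$ is an affine function of $a$.

\begin{prop}\label{PROPHANKEL}
We have
\[
h^0(D(a))-h^0(D(a)-2S)=\begin{cases}1&\text{if }a_2^2=a_1a_3,\\0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
For $j=0,2$, let $V_j$ be the space of $f\in\BC[x,y]$ that have degree at most $2d-j$ in $y$ and satisfy $\delta_i(f)\le\delta_i(Q)+2$ for $i=1,2,3$.

Let $f=f_0y^{2d}+f_1y^{2d-1}+\cdots\in V_0$. Expand it in partial fractions over $\BC((s))$:
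\begin{equation}\label{EQPF}
\frac fQ=f_0+\sum_c\sum_{k\ge1}\frac{\beta_{c,k}}{(y-c)^k},
\end{equation}
where $c$ runs over the six roots $c_i,c_i'$ of $Q$. The difference of two distinct roots has degree at least $-4$. Hence, for $c\in\{c_i,c_i'\}$,
\[
Q(c+zs^7)=z^{a_i}s^{-\delta_i(Q)}U
\]
with $U$ a unit of $\BC[z][[s]]$. It follows that $(f/Q)(c+zs^7)$ lies in $z^{-a_i}s^{-2}\,\BC[z][[s]]$. So every coefficient of its Laurent expansion in $z$ has degree at most $2$.

The coefficient of $z^{-k}$ is $\beta_{c,k}s^{-7k}$, and therefore
\begin{equation}\label{EQBETA}
\deg\beta_{c,k}\le2-7k .
\end{equation}
For $c=c_1$, the coefficient of $z^0$ is $f_0+\sum_{c\ne c_1}\sum_k\beta_{c,k}(c_1-c)^{-k}$. Each term of the double sum has degree at most $2-7k+4k<2$. Hence $\deg f_0\le2$, that is,
\[
f_0=\lambda+\mu x\qquad\text{with }\lambda,\mu\in\BC .
\]

All roots of $Q$ have degree $11$. Multiplying \eqref{EQPF} by $Q$, we see that $f$ has degree at most $11d+1$ in $x$. So the conditions imposed by $D(a)$ along the remaining curves $C$ hold automatically. Thus $V_j=H^0(D(a)-jS)$ for $j=0,2$.

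Comparing the coefficients of $1/y$ in the expansion of \eqref{EQPF} at $y=\infty$ gives
\[
f_1+2\theta f_0=\sum_c\beta_{c,1}.
\]
The right side has degree at most $-5$ by \eqref{EQBETA}, and $f_1$ is a polynomial in $x$. Hence $f_1$ is determined by $f_0$, and the coefficients of $x^{-1}$ and $x^{-2}$ in $\theta f_0$ vanish:
\begin{equation}\label{EQHANKEL}
a_1\lambda+a_2\mu=0,\qquad a_2\lambda+a_3\mu=0 .
\end{equation}
So $f\mapsto(\lambda,\mu)$ embeds $V_0/V_2$ in the space of solutions of \eqref{EQHANKEL}.

It remains to show that every solution occurs. For $1\le j\le2d$, let $Q_j$ be obtained from $Q$ by removing $\lceil j/2\rceil$ of its $d$ quadratic factors and, if $j$ is odd, multiplying by $y$. Then $Q_j\in\BC[x^{\pm1}][y]$ is monic of degree $2d-j$. By \eqref{EQVAL},
\[
\delta_i(Q_1)\le\delta_i(Q)+7,\qquad\delta_i(Q_j)\le\delta_i(Q)+3\quad\text{for } j\ge2 .
\]
Let $(\lambda,\mu)$ solve \eqref{EQHANKEL}, and start with $(\lambda+\mu x)Q$. For $j=1,2,\dots,2d$ in turn, subtract $g_jQ_j$, where $g_j\in x^{-1}\BC[x^{-1}]$ is the part of the current coefficient of $y^{2d-j}$ that involves negative powers of $x$. The result $f$ lies in $\BC[x,y]$, and its coefficient of $y^{2d}$ is $\lambda+\mu x$. We have $\deg g_1\le-6$ by \eqref{EQHANKEL}, and $\deg g_j\le-2$ for all $j$. Thus $\delta_i(g_jQ_j)\le\delta_i(Q)+1$ for all $i$ and $j$, and so $f\in V_0$.

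Finally, the solution space of \eqref{EQHANKEL} has dimension $1$ if $a_2^2=a_1a_3$, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMC}]
The statement on effective classes is Lemma \ref{LEMFREE}. Suppose that $E^1(X)$ is D-finite. By Propositions \ref{PROPEQ} and \ref{PROPHANKEL}, the set of triples of positive integers with $a_2^2=a_1a_3$ is semilinear. The Zariski closure of a linear set is an affine subspace, and this quadric cone contains no plane. So the set is covered by finitely many lines. But it contains all the points $(1,m,m^2)$ with $m\ge1$, and a line contains at most two of them.
\end{proof}

\begin{rem}\label{REMCE}
Write $D(a)=B+\sum a_iD_i$. Each $D_i$ has positive coefficients along all curves at infinity, so it is big. By the same argument, the series $\sum_ah^0(D(a)-jS)t^a$ is irrational for at least one $j\in\{0,2\}$. So the multi-variable form of Zariski's conjecture in \cite[Conjecture 1.4]{CE} fails even for big divisors. By \cite[Theorem 1.7]{CE}, its counterpart for non-reduced curves \cite[Conjecture 1.6]{CE} fails too.
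\end{rem}

\section{Euler-Chow Series of Surfaces}\label{SECSURF}

In this section $X$ is a smooth projective surface with $\Pic(X)\cong\BZ^\rho$. In particular $H^1(\CO_X)=0$, and numerical and linear equivalence agree.

\subsection{Some basic facts on nef divisors}

We begin with nef divisors that are not big.

\begin{lem}\label{LEMISO}
Let $F\ne0$ be a nef effective divisor with $F^2=0$, and let $B$ be any divisor. Then $n\mapsto h^0(B+nF)$ is piecewise polynomial on $\BN$.
\end{lem}

\begin{proof}
The divisor $F$ has degree zero on each of its components. Choose $m>0$ such that $\CO_F(mF)$ generates a subgroup of $\Pic^0(F)$ with connected Zariski closure. We replace $F$ by $mF$ and treat the residue classes of $n$ modulo $m$ separately. For each $r\ge1$, the closure of the group generated by $\CO_{rF}(F)$ in $\Pic^0(rF)$ is now an extension of a connected group by a closed subgroup of a vector group. So it is connected.

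Put
\[
h(r,n)=h^0(\CO_{rF}(B+nF)),\qquad g(r)=\min_{n\in\BZ}h(r,n),
\]
with $h(0,n)=0$. By semicontinuity and the theorem of Cutkosky and Srinivas, for each $r$ we have $h(r,n)=g(r)$ for all but finitely many $n$. We need to make this uniform in $r$.

The exact sequence
\[
0\to\CO_{(r-1)F}(B+(n-1)F)\to\CO_{rF}(B+nF)\to\CO_F(B+nF)\to0
\]
shows that
\[
e(r,n):=h(r,n)-h(r-1,n-1)
\]
is the rank of the restriction map $H^0(\CO_{rF}(B+nF))\to H^0(\CO_F(B+nF))$. So $e(r,n)$ is non-negative and non-increasing in $r$. Taking $n$ large, we see that the same holds for $g(r)-g(r-1)$. Hence there are $e\in\BN$ and $r_0\ge1$ such that $g(r)-g(r-1)=e$ for all $r\ge r_0$.

Choose $n_0$ such that $h(r_0,n)=g(r_0)$ and $e(r_0,n)=e$ for all $n\ge n_0$. For $j\ge0$ we then have
\begin{align*}
h(r_0+j,n_0+j)&=h(r_0,n_0)+\sum_{i=1}^je(r_0+i,n_0+i)\\
&\le g(r_0)+je=g(r_0+j).
\end{align*}
Equality holds by the definition of $g$. Put $B'=B+(n_0-r_0)F$. We have shown that $h^0(\CO_{rF}(B'+rF))=g(r)$ for all $r\ge r_0$. For these $r$,
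\[
h^0(B'+rF)=h^0(B')+g(r)-\dim\ker\big(H^1(B')\to H^1(B'+rF)\big).
\]
The kernels increase with $r$ inside the finite-dimensional space $H^1(B')$, so they stabilize. Thus $h^0(B'+rF)$ is an affine function of $r$ for large $r$.
\end{proof}

For the next two lemmas, assume that
\begin{equation}\label{EQFG}
\NE^1(X)\text{ is spanned by finitely many irreducible curves }C_1,\dots,C_s .
\end{equation}
Nefness and ampleness can then be tested on the $C_i$, and every negative curve is one of them.

\begin{lem}\label{LEMNEF}
If $h^0$ is piecewise polynomial on the set of nef classes, then it is piecewise polynomial on $\Pic(X)$.
\end{lem}

\begin{proof}
For $D\in\Pic(X)$, let $\mathcal N(D)$ be the set of $\nu\in\BN^s$ such that $D-\sum\nu_iC_i$ is nef. This set is closed under coordinatewise minimum. Indeed, let $\mu=\min(\nu,\nu')$ and suppose that $\mu_j=\nu_j$. Then
\[
\Big(D-\sum\mu_iC_i\Big)C_j=\Big(D-\sum\nu_iC_i\Big)C_j+\sum_{i\ne j}(\nu_i-\mu_i)\,C_iC_j\ge0 .
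\]
So $\mathcal N(D)$, if not empty, has a least element $\nu(D)$. The graph of $D\mapsto\nu(D)$ is defined by a first-order formula in linear inequalities, so it is semilinear.

The multiplicities of the $C_i$ in any member of $|D|$ form an element of $\mathcal N(D)$. Hence $h^0(D)=0$ if $\mathcal N(D)$ is empty. Otherwise
\[
h^0(D)=h^0\Big(D-\sum\nu_i(D)C_i\Big),
\]
and the divisor on the right is nef.
\end{proof}

\begin{lem}\label{LEMBIG}
Let $\sigma$ be a big face of the nef cone, and let $B\in\Pic(X)$. There are an effective divisor $Z$ supported in $Z_\sigma$ and an integral class $G_0\in\sigma$ such that
\[
h^0(B+G)-\chi(B+G)=\ell_\sigma(B+G)=h^1(\CO_Z(B+G))
\]
for every integral class $G\in G_0+\sigma$.
\end{lem}

\begin{proof}
Let $N$ be an integral class in the relative interior of $\sigma$. It is big and nef, and the curves orthogonal to it are the components of $Z_\sigma$. By the Hodge index theorem their intersection matrix is negative definite. So there is an effective $Z$ supported in $Z_\sigma$ such that $(B-K_X-Z)\,C>0$ for every component $C$ of $Z_\sigma$. We take $Z=0$ if $Z_\sigma$ is empty. The class $N$ is positive on the other $C_i$. Hence $B+G_0-K_X-Z$ is ample for a large multiple $G_0$ of $N$.

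Let $D=B+G$ with $G\in G_0+\sigma$. Then $D-K_X-Z$ is ample. Kodaira vanishing gives $H^1(D-Z)=0$, so $h^1(D)\le h^1(\CO_Z(D))$. For any effective $Z'$ supported in $Z_\sigma$ we have
\[
(K_X+Z'-D)N=-(D-K_X-Z)N<0 .
\]
Hence $H^2(D-Z')=0$ by Serre duality, and so $h^1(\CO_{Z'}(D))\le h^1(D)$. The case $Z'=0$ also gives $H^2(D)=0$. The lemma follows.
\end{proof}

Let $\Lambda_\sigma$ be the group of integral classes in the linear span of $\sigma$. In the situation of Lemma \ref{LEMBIG}, restriction defines a homomorphism $\res\colon\Lambda_\sigma\to\Pic^0(Z)$. For integral $G\in G_0+\sigma$ we have
\begin{equation}\label{EQTHETA}
\ell_\sigma(B+G)\ge k\iff\res(G)\in\Theta_k:=\{L:\ h^1(\CO_Z(B)\otimes L)\ge k\}.
\end{equation}
The sets $\Theta_k\subset\Pic^0(Z)$ are closed, and they are empty for large $k$.

\subsection{Proof of Theorem \ref{THMD}}

By Theorem \ref{THMB}, we may assume that $\NE^1(X)$ is rational polyhedral. If $\rho\ge3$, a polyhedral $\NE^1(X)$ is spanned by negative curves \cite[Proposition 1.1]{AL}. So \eqref{EQFG} holds in all cases.

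Suppose that $E^1(X)$ is rational. Fix $\sigma$, $B$ and $k$, and take $Z$ and $G_0$ from Lemma \ref{LEMBIG}. On the integral points of $G_0+\sigma$, the function $\ell_\sigma(B+G)$ equals $h^0(B+G)-\chi(B+G)$. It is therefore piecewise polynomial, and it is bounded. So the set on which it is at least $k$ is a finite union of linear sets $a+\sum\BN b_i$.

A Zariski closed submonoid of an algebraic group is a subgroup. Hence the closure of $\res(\sum\BN b_i)$ contains $\res(\sum\BZ b_i)$. As $\Theta_k$ is closed, it contains the image of the whole coset $a+\sum\BZ b_i$. By \eqref{EQTHETA}, our set is the intersection of $G_0+\sigma$ with the union of these cosets. This is the Mordell-Lang property.

Conversely, suppose that every big face has the Mordell-Lang property. By Proposition \ref{PROPEQ} and Lemma \ref{LEMNEF}, it suffices to show that $h^0$ is piecewise polynomial on the nef classes. These form a finite union of linear sets, whose periods are nef. So it suffices to prove that
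\[
\varphi(n_1,\dots,n_m)=h^0(B+n_1G_1+\dots+n_mG_m)
\]
is piecewise polynomial on $\BN^m$, for every $B$ and all linearly independent nef classes $G_1,\dots,G_m$. We use induction on $m$, the case $m=0$ being trivial. By the induction hypothesis, it is enough to treat the region where all $n_i\ge c$, for any constant $c$. Put $N=G_1+\dots+G_m$.

If $N^2=0$, then $G_iG_j=0$ for all $i,j$, so $m=1$ by the Hodge index theorem. By \eqref{EQFG}, some positive multiple $F$ of $G_1$ is effective. Apply Lemma \ref{LEMISO} to $F$ and to each of the finitely many residue classes of $n_1$.

If $N^2>0$, let $\sigma$ be the face containing $N$ in its relative interior. It is big and contains every $G_i$. Only finitely many $k$ matter in \eqref{EQTHETA}, and $G_0$ may always be increased by an integral class in $\sigma$. So one class $G_0$ serves both for Lemma \ref{LEMBIG} and for the Mordell-Lang property for all $k$. For large $c$ we have $cN-G_0\in\sigma$. Hence $G=\sum n_iG_i$ lies in $G_0+\sigma$ when all $n_i\ge c$. In this region $\varphi$ is the sum of the polynomial $\chi(B+G)$ and the function $\ell_\sigma(B+G)$, which is bounded and has semilinear level sets. So $\varphi$ is piecewise polynomial. \qed

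\begin{proof}[Proof of Corollary \ref{CORE}]
(1) Assume that $\NE^1(X)$ is rational polyhedral. Then \eqref{EQFG} holds, since a rational surface with $\rho\le2$ is toric. In particular $-mK_X$ is effective for some $m>0$. Let $Z$ be as in Lemma \ref{LEMBIG}. As $H^1(\CO_X)=0$, we have
\[
h^1(\CO_Z)\le h^2(-Z)=h^0(K_X+Z)\le h^0(mK_X+mZ)\le h^0(mZ)=1 .
\]
The last equality holds because the support of $Z$ is negative definite. So $\Pic^0(Z)$ has dimension at most one, and each $\Theta_k$ is either finite or the whole group. Its preimage under $\res$ is a finite union of cosets. By \eqref{EQTHETA}, Theorem \ref{THMD} applies.

(2) A big face $\sigma$ is either the whole nef cone or a ray. In the first case $Z_\sigma$ is empty. In the second case $\Lambda_\sigma\cong\BZ$, and the preimage of $\Theta_k$ is a finite union of cosets by \S\ref{SSECCURVES}.

(3) The Picard group of the quartic is generated by the hyperplane class. So its tangent section at the chosen point is reduced and irreducible, of multiplicity $\mu\ge2$ there. The proper transform of this curve has self-intersection $4-\mu^2\le0$. It and the exceptional curve therefore span the two boundary rays of $\NE^1(X)$, and (2) applies.
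\end{proof}

\subsection{End of the proof of Theorem \ref{THMA}}

We first exclude the pairs $(n,\rho)$ that are not listed. If $\rho=1$, the Cox ring is the section ring of an ample divisor, so it is finitely generated. This covers $n=1$. A rationally connected surface is rational. If it has $\rho\le9$, then $K_X^2>0$, and $-K_X$ is big by Riemann-Roch. Rational surfaces with $-K_X$ big have finitely generated Cox rings \cite{TVV}.

In view of Proposition \ref{PROPBUNDLE}, it remains to construct a surface for each $\rho\ge10$. By Corollary \ref{CORE}(1), it suffices to find a rational surface such that
\begin{itemize}
\item $-K_X$ is effective;
\item $\NE^1(X)$ is rational polyhedral;
\item some nef divisor on $X$ is not semi-ample.
\end{itemize}
The last condition rules out finite generation of $\Cox(X)$ \cite{HK}.

Let $\Gamma\subset\PP^2$ be a smooth cubic and $A_0$ its tangent line at a flex. Blow up the first eight points of $\Gamma$ at the flex, and call the exceptional curves $A_1,\dots,A_8$. We keep the same names for proper transforms. The anticanonical system of this surface is the pencil spanned by $\Gamma$ and
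\[
\Delta=3A_0+2A_1+4A_2+6A_3+5A_4+4A_5+3A_6+2A_7+A_8 .
\]
Blow up a point of $A_8$ that lies on neither $A_7$ nor $\Gamma$. We obtain a surface $X$ with $\rho=10$ and a last exceptional curve $A_9$. The system $|-K_X|$ consists of the proper transform $\Delta$ alone.

The components of $\Delta$ are $(-2)$-curves, so $\Delta$ is nef and $\CO_\Delta(\Delta)\in\Pic^0(\Delta)$. The support of $\Delta$ is a tree of smooth rational curves. Hence $\Pic^0(\Delta)$ is a vector group and has no torsion. If $\Delta$ were semi-ample, then $\CO_\Delta(\Delta)$ would be torsion, hence trivial. As $H^1(\CO_X)=0$, this would give $h^0(\Delta)\ge2$. So $\Delta$ is not semi-ample.

In the standard basis $h,e_1,\dots,e_9$ of $\Pic(X)$ we have
\[
A_0=h-e_1-e_2-e_3,\qquad A_i=e_i-e_{i+1}\ \ (1\le i\le8),\qquad A_9=e_9 .
\]
These curves form a basis. The dual basis for the intersection form is
\[
A_0^*=h,\qquad A_1^*=h-e_1,\qquad A_2^*=2h-e_1-e_2,
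\]
\[
A_i^*=3h-e_1-\dots-e_i\quad(3\le i\le9).
\]
It satisfies
\begin{equation}\label{EQDUAL}
A_i^*A_j^*\ge0\qquad\text{for all }i,j .
\end{equation}
Whenever a basis of irreducible curves satisfies \eqref{EQDUAL}, each $A_j^*=\sum_i(A_j^*A_i^*)A_i$ is effective and nef. Any other irreducible curve $C$ has class $\sum_j(CA_j)A_j^*$ with $CA_j\ge0$. So the $A_i$ span $\NE^1(X)$. This settles the case $\rho=10$.

To increase $\rho$ by one, blow up the point where $A_0$ meets another curve $A_j$ of the basis, and add the new exceptional curve $E$ to the basis. The union of the basis curves still has simple normal crossings. The class $-K_X$ stays effective, with $A_0$ in the support of one of its members. The pull-back of $\Delta$ is still nef and not semi-ample. The new dual basis consists of the pull-backs of the $A_i^*$ together with
\[
E^*=A_0^*+A_j^*-E .
\]
Since $A_0^*$ and $A_j^*$ are nef and not proportional, we have $A_0^*A_j^*\ge1$. Thus $(E^*)^2\ge0$, and \eqref{EQDUAL} persists. Repeating this step gives every $\rho\ge10$, and Theorem \ref{THMA} is proved. \qed

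\subsection{Some further comments}

By \eqref{EQTHETA} and the Mordell-Lang theorem \cite{McQ}, a big face also has the Mordell-Lang property whenever the groups $\Pic^0(Z)$ are semi-abelian. So a failure of Conjecture \ref{CONJS} under the hypotheses of Theorem \ref{THMD} requires an additive part in one of these groups.

One case of the problem for surfaces is left open here: $\rho=2$, when a rational boundary ray of $\NE^1(X)$ contains no effective class. The proof of Lemma \ref{LEMISO} needs an effective divisor on that ray.

\end{document}
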